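# The meromorphic Hitchin fibration over stable pointed curves: gauge groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the general fibers of the meromorphic Hitchin fibration degenerate over a stable pointed curve, for every complex semisimple group and arbitrary conjugacy classes of residues. The limit is an extension of the Prym varieties of the components by a torus, which is read off from the residues at the nodes. When markings collide, this torus comes from a Levi subgroup, characterized as the unique maximum of an explicit numerical function. This gives a uniform rule for the weakly coupled gauge groups of class S, and relates them to the dual groups of the relative Langlands program. We also show that the Gaiotto–Razamat inequality on weighted Dynkin diagrams forces the gauge group to have full rank, for all special nilpotent residues.

**Contents.** 1. Introduction. 2. Meromorphic Higgs bundles with fixed residues. 3. Limits of Hitchin fibers. 4. Collisions of markings. 5. Nilpotent residues and weighted Dynkin diagrams.

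## 1. Introduction

Let $G$ be a connected complex semisimple group, with Cartan subalgebra $\mathfrak t$ and Weyl group $W$. A meromorphic Higgs bundle on a smooth $n$-pointed curve $(C,\sigma_\bullet)$ is a $G$-bundle $E$ with a section $\psi$ of $\operatorname{ad}E\otimes\omega_C^{log}$, where $\omega_C^{log}=\omega_C(\sum\sigma_i)$. The invariant polynomials of $\psi$ define the Hitchin morphism [Hi]. Requiring the residues to lie in fixed conjugacy classes $\mathcal O_1,\dots,\mathcal O_n\subset\mathfrak g$ gives a symplectic space [Bo, Ma] of dimension
$$2d:=(2g-2)\dim G+\sum_i\dim\mathcal O_i .$$
Its Hitchin fibers are governed by Prym varieties of cameral covers [DG, Fa, Ng].

These integrable systems are the Seiberg–Witten geometries of the theories of class S [Ga]. In that interpretation, a gauge group becomes weakly coupled when $C$ acquires a node. It can be much smaller than $G$, as Argyres and Seiberg discovered [AS], and it has been tabulated type by type, starting with [CD].

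Balasubramanian, Distler and Donagi [BDD] recovered the gauge group from the Hitchin system in type A. They treated type D with Perez-Pardavila [BDDP]. Donagi and Fernandez Herrero [DF] constructed moduli spaces over $\overline{\mathcal M}_{g,n}$ for $\mathrm{GL}_N$, and asked what happens for other groups and for non-nilpotent residues.

We describe the degeneration in both generalities at once. Let $\mathscr H_C$ be the stack of Higgs bundles on $C$ with residues in $\mathcal O_\bullet$ and no infinitesimal automorphisms. By the *eigenvalues* of $x\in\mathfrak g$ we mean an element of $\mathfrak t$ conjugate to its semisimple part.

**Theorem 1** (= Theorem 3.1). *Let $C$ be any stable pointed curve, and let $y$ be a general point of an irreducible component of $\mathscr H_C$. Let $y_\epsilon$ be a deformation of $y$ to generically regular semisimple Higgs bundles on smooth curves, in which the node $e$ has thickness $\ell_e$. Then the following hold.*

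1. *As $y$ varies, the eigenvalues of the residues at the nodes fill an open subset of an affine subspace of $\bigoplus_e\mathfrak t$. Its direction $\mathfrak a$ is defined over $\mathbb Q$.*
2. *The Hitchin fiber through $y_\epsilon$ is, up to isogeny, an abelian variety of dimension $d$. Its limit is an extension of the product of the Pryms of the components of $C$ by a torus with rational character space $\mathfrak a_{\mathbb Q}$.*
3. *The monodromy pairing on $\mathfrak a_{\mathbb Q}$ is $\sum_e\ell_e(\cdot,\cdot)$, where $(\cdot,\cdot)$ is the Killing form.*

Thus $\mathfrak a$ is the Cartan subalgebra of the gauge group, and part (3) gives the gauge couplings. We compute $\mathfrak a$ when markings with classes $\mathcal O_1,\dots,\mathcal O_k$ collide. These are the boundary divisors along which the Hitchin base has to be twisted in [BDD, DF].

**Definition 1.1.** A *Levi datum* $\mathbf L$ for $\mathcal O_1,\dots,\mathcal O_k$ is a Levi subgroup $L\subset G$ together with $L$-conjugacy classes $\mathcal O_i^L\subset\mathfrak l\cap\overline{\mathcal O}_i$. We set
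$$p(\mathbf L)=\sum_{i=1}^k\dim\mathcal O_i^L-\dim[L,L].$$

There are finitely many Levi data up to conjugacy.

**Theorem 2** (= Proposition 4.2, Theorems 4.3 and 4.4). *The function $p$ has a unique maximum $\mathbf L$ up to conjugacy. Suppose that the $k$ markings collide on a curve of genus at least two. On the main components of $\mathscr H_C$, the following hold.*

1. *The space $\mathfrak a$ is a Cartan subalgebra of $[\mathfrak l,\mathfrak l]$.*
2. *The conjugacy class of the general residue at the node has dimension $\sum_{i\le k}\dim\mathcal O_i-p(\mathbf L)-\dim\mathfrak a$.*
3. *The monodromy group of its eigenvalues lies in $W_L\rtimes\Gamma$, where $\Gamma$ is the group of diagram automorphisms of $L$ induced by the stabilizer of $\mathbf L$ in $G$.*

Theorem 4.4 gives a criterion for equality in (3). The group $\Gamma$ explains how non-simply-laced gauge groups arise from simply-laced $G$. For example, two, three and four minimal nilpotent residues in type E give $L$ of type $A_1$, $A_2$, $D_4$. The resulting Weyl groups are those of $\mathrm{SL}_2$, $G_2$, $F_4$.

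For parabolic Higgs bundles we obtain the Cartan subalgebra and Weyl group of the relative Langlands dual group [SV, KS] of a product of flag varieties (Corollary 4.5). For general classes, the monodromy need not be generated by reflections (Example 5.2).

Physicists label a nilpotent residue by a nilpotent element $e_i$ of the dual Lie algebra $\mathfrak g^\vee$, and take $\mathcal O_i$ to be its Barbasch–Vogan dual [BV]. Let $h_i\in\mathfrak t^*$ be the weighted Dynkin diagram of $e_i$.

**Theorem 3** (= Theorem 5.1). *Write*
$$\rho-\sum_{i=1}^k\left(\rho-\tfrac12h_i\right)=\eta-\sum_{\alpha\in J}c_\alpha\alpha ,\tag{1}$$
*where $J$ is a set of simple roots, all $c_\alpha>0$, and $\eta$ is dominant and orthogonal to $J$. Then $\dim\mathfrak a\ge|J|$. In particular, if $\sum_i(2\rho-h_i)-2\rho$ is a strictly positive combination of all the simple roots, then $\mathfrak a=\mathfrak t$.*

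The decomposition (1) exists and is unique by Langlands' lemma. The last hypothesis is the convergence condition of Gaiotto and Razamat [GR] for a sphere carrying the $k$ punctures and one full puncture. Rigid orbits are allowed.

Our proof of Theorem 1 avoids equations for the Hitchin base, which are already nonlinear in type D. We compare two bounds. Isotropy of the Hitchin fibers shows that the base over the nodal curve has dimension at least $d$. The symplectic form shows that the nearby Pryms have dimension at most $d$. We then embed the tangent space of the base into the limit Hodge bundle, which forces equality.

Several ideas come from earlier work. The isotropy argument adapts those of Faltings and Ginzburg [Fa, Gi]. Semistable models of spectral covers are used in rank two by Horn and Möller [HM]. That the residue at the node is the sum of the colliding residues appears in [CDT, §2.2]. The Cartan space and Weyl group of a Hamiltonian variety were developed by Knop and Losev [Kn, Lo]. Our reduction to a Levi subgroup follows Luna and Richardson [LR], and the function $p$ is modeled on Crawley-Boevey's for quivers [CB]. Theorem 3 was suggested by the temperedness criteria of Benoist and Kobayashi [BK].

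**Other future work and open problems.** Our results concern general fibers. We do not construct a proper model over the whole Hitchin base.

Theorem 3 is also only an inequality. We conjecture that $2\eta$ is always a weighted Dynkin diagram, and that its Barbasch–Vogan dual is the largest nilpotent orbit in the closure of $\mathcal O_1+\dots+\mathcal O_k$. We have not been able to prove this. It parallels Venkatesh's rule for tensor products of unitary representations of $\mathrm{GL}_N$ [Ve].

## 2. Meromorphic Higgs bundles with fixed residues

In this section we prove the two dimension bounds, and we interpret tangent vectors to the Hitchin base as differentials on cameral covers.

### 2.1 Some notation and preliminaries

We work over $\mathbb C$. Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, and let $\mathfrak n=[\mathfrak b,\mathfrak b]$.

**Definition 2.1.** We denote by $\mathscr H\to\overline{\mathcal M}_{g,n}$ the stack of tuples $(C,\sigma_\bullet,E,\psi)$, where $E$ is a $G$-bundle on the stable curve $C$ and $\psi\in H^0(\operatorname{ad}E\otimes\omega_C^{log})$, such that:

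1. the residue of $\psi$ at $\sigma_i$ lies in $\mathcal O_i$;
2. no nonzero section of $\operatorname{ad}E$ commutes with $\psi$.

Deformations on a fixed curve are controlled by the complex $[\psi,\cdot]:\operatorname{ad}E\to\mathcal E$. Here $\mathcal E\subset\operatorname{ad}E\otimes\omega_C^{log}$ consists of the sections whose residues are tangent to the $\mathcal O_i$. This complex is quasi-isomorphic to its Serre dual, also when $C$ is nodal. Condition (2) says that $\mathbb H^0=0$, so $\mathbb H^2=0$.

Hence $\mathscr H$ is Deligne–Mumford and smooth of relative dimension $2d$, with a nondegenerate relative two-form $\Omega$. We use its description by Hamiltonian reduction [Ma]. A Higgs field is a cotangent vector to the stack of bundles framed at the markings. On framed Higgs bundles, $\Omega$ is, up to signs, the sum of $d\theta$ and the Kirillov–Kostant forms of the residues, where $\theta$ is the tautological one-form.

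### 2.2 Isotropy of the Hitchin fibers

**Lemma 2.2.** *For every stable pointed curve $C$, the fibers of the Hitchin morphism on $\mathscr H_C$ are isotropic. In particular, the image of each irreducible component has dimension at least $d$.*

*Proof.* Let $Y$ be a smooth irreducible variety mapping to a fiber. We must show that $\Omega$ pulls back to zero. We may shrink $Y$ and pass to finite covers.

On each component of the normalization of $C$, choose a Galois cover on which the eigenvalues of $\psi$ become a $\mathfrak t$-valued form $\lambda$. This form is constant along $Y$. After enlarging the covers and taking disjoint copies, they have a common degree $\delta$ and a common ramification index over all special points. They then glue to a nodal cover $C'\to C$. Pullback to $C'$ multiplies both $\theta$ and the sum of the Kirillov–Kostant forms by $\delta$. So it suffices to work on $C'$.

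Over the geometric generic point of $Y$, the function fields of the components of $C'$ have cohomological dimension one. By Steinberg's theorem, $E$ is trivial over these fields and the semisimple part of $\psi$ is conjugate to $\lambda$. The nilpotent part lies in a rational Borel subalgebra of the centralizer of $\lambda$. We obtain a family of $B$-reductions on the normalization of $C'$ which are preserved by $\psi$, and on which $\psi$ induces $\lambda$.

Choose framings at the markings compatible with these reductions. At each node we may assume that the two reductions have constant relative position. We can therefore choose compatible framings on the two branches that differ by a fixed element of $N_G(T)$.

The Kodaira–Spencer class of the framed $G$-bundle now comes from that of the framed $B$-bundle on the normalization. Its pairing with $\psi$ equals the pairing of $\lambda$ with the Kodaira–Spencer class of the induced framed $T$-bundle. Thus $\theta$ is pulled back from a translation-invariant form on the commutative group of framed $T$-bundles, and $d\theta=0$ on $Y$.

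Finally, each residue moves in the intersection of a conjugacy class with a fixed coset of $\mathfrak n$ in $\mathfrak b$. Such an intersection is isotropic [CG, Thm. 3.3.7]. ∎

### 2.3 Cameral covers and Pryms

Let $a$ be a point of the Hitchin base of $C$, and let $C_v$ be a component of the normalization of $C$. Let $\widetilde C_v$ be the normalization of the reduced curve of eigenvalues of $a$ in $\mathfrak t\otimes\omega_C^{log}|_{C_v}$. It carries an action of $W$ and a tautological $\mathfrak t$-valued form $\lambda$. The action need not be generically free.

**Definition 2.3.** The *Prym* $P_v$ is the abelian variety, up to isogeny, with first cohomology $H^1(\widetilde C_v,\mathfrak t_{\mathbb Q})^W$. If $C$ is smooth, we write $\widetilde C$ and $P$, and we polarize $P$ by $|W|^{-1}\int(\cdot\wedge\cdot)$.

Equivalently, this cohomology is $H^1(C_v,j_*\mathbb V)$. Here $j$ is the inclusion of the complement of the branch points, and $\mathbb V$ is the local system whose stalk is the subspace of $\mathfrak t_{\mathbb Q}$ fixed by the stabilizer of $\lambda$.

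Let $\mathcal B$ be the closure of the image of an irreducible component of $\mathscr H_C$. Choose a smooth dense open subset $\mathcal B^\circ$ over which the $\widetilde C_v$ form smooth families with constant ramification type. Fix a branch at each node $e$. The eigenvalues of the residue on that branch form a multivalued function $r_e:\mathcal B^\circ\to\mathfrak t$. After shrinking $\mathcal B^\circ$, its stabilizer in $W$ is locally constant.

**Lemma 2.4.** *For $\xi\in T_a\mathcal B^\circ$, let $\dot\lambda$ be the derivative of $\lambda$ along $\xi$, taken at a fixed point of $C_v$. It is a $W$-equivariant form on $\bigsqcup_v\widetilde C_v$, holomorphic except for simple poles over the nodes. Over a branch of $e$ with coordinate $x$, its polar part is that of $\dot r_e\,dx/x$, for the corresponding determination of $r_e$. The map $\xi\mapsto\dot\lambda$ is injective.*

*Proof.* Near a nonspecial branch point, write $z=z_0(a)+w^m$ and $\lambda=f(w,a)\,dz$ with $f$ holomorphic. Then
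$$\dot\lambda=\left(mw^{m-1}\dot f-\dot z_0\,\partial_wf\right)dw ,$$
which is holomorphic. Near a marking or a node, write $z=w^m$ and $\lambda=f(w,a)\,dz/z$. Then $\dot\lambda=\dot f\,dz/z$. The value $f(0,a)$ is constant at a marking, and it gives the eigenvalues of the residue at a node. Injectivity holds because $a$ is a polynomial in $\lambda$. ∎

**Proposition 2.5.** *Let $C$ be smooth, and let $(E,\psi)\in\mathscr H_C$ be generically regular semisimple.*

1. *We have $\dim P\le d$, with equality if $(E,\psi)$ is general in its component.*
2. *If $\dim P=d$, then the component of the Hitchin fiber through $(E,\psi)$ is isogenous to $P$.*

*Proof.* Let $\mathfrak z\subset\operatorname{ad}E$ be the kernel of $[\psi,\cdot]$. The hypercohomology spectral sequence embeds $H^1(\mathfrak z)$ into the tangent space $\mathbb H^1$. Its image is isotropic, since it consists of classes with no component in $\mathcal E$. So $h^1(\mathfrak z)\le d$.

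On $\widetilde C$, the eigenvalues $\lambda$ determine a $B$-reduction whose Lie algebra contains $\mathfrak z$. Projection to $\mathfrak t$ gives a map from $\mathfrak z$ to the direct image $(\mathcal O_{\widetilde C}\otimes\mathfrak t)^W$, which is generically an isomorphism. Hence
$$H^1(\mathfrak z)\longrightarrow H^1(\widetilde C,\mathcal O\otimes\mathfrak t)^W=\operatorname{Lie}P$$
is surjective, and $\dim P\le d$. At a general point, Lemmas 2.2 and 2.4 give $d\le\dim\mathcal B\le\dim P$. This proves (1).

For (2), the Picard stack of torsors under the regular centralizer $J_a$ acts on the fiber, and its neutral component maps onto $P$ up to isogeny [Ng, §4]. The action preserves the local isomorphism type of a Higgs bundle, and hence its residue classes. Infinitesimally it is
$$H^1(\operatorname{Lie}J_a)\twoheadrightarrow H^1(\mathfrak z)\hookrightarrow\mathbb H^1 .$$
If $\dim P=d$, then $H^1(\mathfrak z)=\operatorname{Lie}P$. So the orbits of the neutral component are isogenous to $P$. By Lemma 2.2 they are components of the fiber. ∎

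## 3. Limits of Hitchin fibers

The goal of this section is to compute the limit Hodge structure of the Pryms from the Hitchin system on the nodal curve.

Let $C$ be stable, and let $y\in\mathscr H_C$ lie over $a\in\mathcal B^\circ$. Let $\epsilon\mapsto y_\epsilon$ be a holomorphic disc in $\mathscr H$ with $y_0=y$. Assume that for $\epsilon\ne0$ the curve is smooth and the Higgs field is generically regular semisimple. Let $P_\epsilon$ be the corresponding Prym.

We freely shrink the disc and make ramified base changes. The underlying family of curves $\mathcal C$ has local equation $xx'=\epsilon^{\ell_e}$ at the node $e$. Put $r=(r_e)_e$.

**Theorem 3.1.** *The following hold.*

1. *We have $\dim\mathcal B=\dim P_\epsilon=d$. The map $\xi\mapsto\dot\lambda$ identifies $T_a\mathcal B$ with the space of invariant differentials on the semiabelian limit $P_0$.*
2. *Each local determination of $r$ is a submersion onto an open subset of an affine subspace of $\bigoplus_e\mathfrak t$. Its direction $\mathfrak a$ is defined over $\mathbb Q$.*
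3. *Up to isogeny, $P_0$ is an extension of $\prod_vP_v$ by a torus with rational character space $\mathfrak a_{\mathbb Q}$.*
4. *The monodromy pairing on $\mathfrak a_{\mathbb Q}$ is $(u,u')\mapsto\sum_e\ell_e(u_e,u'_e)$.*

*Proof.* **A semistable model.** After base change, the branch points of the cameral covers are sections. Choose a nodal model $\mathcal C'\to\mathcal C$ on which they and the markings are disjoint sections of the smooth locus. After a further base change, the normalization $\widetilde{\mathcal C}$ of $\mathcal C'$ in the cameral cover is an admissible $W$-cover. Let $D$ be its special fiber.

The invariant differentials on $P_0$ form the space
$$F=H^0(D,\omega_D\otimes\mathfrak t)^W .$$
By Proposition 2.5, $\dim F=\dim P_\epsilon\le d$.

The form $\lambda$ is integral over the coefficients of the Hitchin morphism, and $\widetilde{\mathcal C}$ is normal. So $\lambda$ extends to a section of the pullback of $\omega_{\mathcal C}^{log}\otimes\mathfrak t$. This has two consequences.

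First, let $D_v$ be the normalization of the part of $D$ dominating $C_v$. Then $\lambda$ defines a $W$-equivariant finite map $D_v\to\widetilde C_v$.

Second, let $D_e\subset D$ be the preimage of the node $e$. The ratio $\lambda/(dx/x)$ is a regular function on the complete variety $D_e$. On each connected component it is therefore constant, equal to a determination of $r_e(a)$.

**The map $T_a\mathcal B\to F$.** Given $\xi\in T_a\mathcal B$, define a form on the components of $D$ as follows:

- on $D_v$, take the pullback of $\dot\lambda$;
- on a component lying over a smooth point of $C$, take zero;
- on a connected component of $D_e$, take $\dot r_e\,dx/x$, using the determination of $r_e$ attached to that component.

The last prescription is unambiguous because the stabilizer of $r_e$ is locally constant.

We check that this is a section of $\omega_D\otimes\mathfrak t$. Over smooth points of $C$, including the markings, it is holomorphic on every branch by Lemma 2.4. Near $D_e$, the form $dx/x$ pulls back to a section of $\omega_D$. Our form differs from $\dot r_e\,dx/x$ by a form that is holomorphic on every branch, again by Lemma 2.4. So the residue condition holds at every node of $D$.

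We obtain an injective linear map $T_a\mathcal B\to F$. Lemma 2.2 now gives
$$d\le\dim\mathcal B\le\dim F\le d .$$
The map is thus an isomorphism, which proves (1).

**The toric and abelian parts.** Let $\mathsf G$ be the dual graph of $D$. Taking residues gives a surjection
$$F\longrightarrow H_1(\mathsf G,\mathfrak t)^W .$$
The target is the complexified character group of the toric part of $P_0$. The kernel is the space of differentials on the abelian part.

In $\mathcal C'$, the node $e$ is replaced by a chain joining its two branches, possibly with trees attached. Consider a node of $D$ with ramification index $m$ over this chain. There the form attached to $\xi$ has residue $\pm m\dot r_e$, for the appropriate determination of $r_e$. At all other nodes its residue is zero.

Since every element of $F$ arises from some $\xi$, this identifies $H_1(\mathsf G,\mathfrak t)^W$ with the image of $dr$ at $a$. The identification evaluates a cycle on one edge over each chain and divides by $m$. So it is defined over $\mathbb Q$.

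The argument applies at all general points of $\mathcal B^\circ$. Indeed, $\mathscr H$ is smooth, and the conditions on $y_\epsilon$ hold on a dense open subset of the connected component containing $y$. The image of $dr$ varies continuously and is always rational, so it is locally constant. This proves (2).

An element of the kernel of the residue map has $\dot r=0$. It therefore comes from equivariant holomorphic forms on the curves $\widetilde C_v$. Conversely, all such forms pull back to elements of the kernel. This proves (3).

**The monodromy pairing.** By the Picard–Lefschetz formula, the pairing is the sum over the nodes of $D$ of the thickness times the pairing of the two values, divided by $|W|$. Over a node of the chain with thickness $\ell'$ there are $|W|/m$ nodes of thickness $\ell'/m$. Together they contribute
$$\frac1{|W|}\cdot\frac{|W|}{m}\cdot\frac{\ell'}{m}\,(mu_e,mu'_e)=\ell'\,(u_e,u'_e).$$
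The thicknesses along the chain add up to $\ell_e$. This proves (4). ∎

By Proposition 2.5(2), $P_\epsilon$ is isogenous to the Hitchin fiber through $y_\epsilon$. So Theorem 1 follows.

## 4. Collisions of markings

In this section we compute $\mathfrak a$ and its monodromy group on the boundary divisors with a rational tail.

### 4.1 The residue at the node

Let $C=C_1\cup R$, where $C_1$ is smooth of genus $g\ge2$ and $R\cong\mathbb P^1$ carries the markings $\sigma_1,\dots,\sigma_k$. We place the node at $\infty\in R$. The *main components* of $\mathscr H_C$ are those on which, generically, $E|_R$ is trivial and $H^0(C_1,\operatorname{ad}E)=0$. Put
$$M=\mathcal O_1\times\dots\times\mathcal O_k,\qquad \mu(x_\bullet)=x_1+\dots+x_k .$$

On $R$ we have $\psi=\sum x_i\,dz/(z-\sigma_i)$ with $x_\bullet\in M$. On $C_1$ the residue at the node is $\mu(x_\bullet)$. Since $H^1(C_1,\operatorname{ad}E\otimes\omega_{C_1})=0$, all residues on $C_1$ can be prescribed arbitrarily. So a general point of a main component gives a general point of $M$.

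By Lemma 2.2, the unpunctured Hitchin morphism of $C_1$ is dominant on each component. A general $E|_{C_1}$ therefore has a holomorphic Higgs field that is generically regular semisimple. Adding a general multiple of it to $\psi$ shows that Theorem 3.1 applies to the main components.

### 4.2 Levi data

A tuple in $\mathfrak l^k$ is *irreducible* if it lies in no proper parabolic subalgebra of $\mathfrak l$. We use the following results of Richardson [Ri].

- Irreducibility is an open condition. An irreducible tuple in $\mathfrak l^k$ has a closed $G$-orbit, and $Z(L)^\circ$ is a maximal torus of its stabilizer in $G$. Its stabilizer in $L$ is finite modulo $Z(L)$.
- Every tuple in $\mathfrak g^k$ lies in a parabolic subalgebra $\mathfrak l\oplus\mathfrak u$ such that its projection to $\mathfrak l^k$ is irreducible. This projection lies in the unique closed orbit in its orbit closure.

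Consequently each point of $M$ determines a Levi datum up to conjugacy. Two irreducible tuples in $\mathfrak l^k$ are $G$-conjugate exactly when they are $N_G(L)$-conjugate. We write $M^L=\prod_i\mathcal O_i^L$, and $\mathbf G$ for the datum $(G,\mathcal O_\bullet)$.

The next lemma holds for any connected reductive $G$.

**Lemma 4.1.** *Let $Y\subset M$ be an irreducible $G$-stable subvariety whose general point has datum $\mathbf L$. Then*
$$2\operatorname{codim}Y\ \ge\ p(\mathbf G)-p(\mathbf L)+\dim Z(L)-\dim Z(G).$$
*If equality holds, then the Levi projections of the points of $Y$ are dense in $M^L$.*

*Proof.* For some parabolic $P$ with Levi subgroup $L$, a dense subset of $Y$ lies in $G\cdot\big(M\cap(M^L+\mathfrak u^k)\big)$. By [Lu, Prop. 1.2] in its Lie algebra form, the fibers of $\mathcal O_i\cap(\mathcal O_i^L+\mathfrak u)\to\mathcal O_i^L$ have dimension at most $\frac12(\dim\mathcal O_i-\dim\mathcal O_i^L)$. Hence
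$$\dim Y\le\dim G/P+\tfrac12\left(\dim M+\dim M^L\right),$$
and the inequality is strict unless the projections are dense. Now use $2\dim G/P=\dim G-\dim L$. ∎

Let $Q=\overline M/\!/G$, where $\overline M=\prod_i\overline{\mathcal O}_i$.

**Proposition 4.2.** *The function $p$ has a unique maximum up to conjugacy, namely the datum of a general point of $M$. Its value is $\dim Q$, and the general tuple of this datum is irreducible.*

*Proof.* Suppose that the general tuple of a datum $\mathbf L$ is reducible. Apply Lemma 4.1 to the group $L$ and to $Y=M^L$. It produces a datum with a smaller Levi subgroup and a strictly larger value of $p$. So every maximum has irreducible general tuple.

For a datum with irreducible general tuple, Richardson's results show that the image of $M^L$ in $Q$ has dimension $p(\mathbf L)$. For the datum of a general point of $M$, this image is dense. Hence the maximal value is $\dim Q$, and every maximum has dense image. Two maxima therefore give rise to a common closed orbit, and so they are conjugate. ∎

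### 4.3 The gauge group

From now on, $\mathbf L$ denotes the maximum of $p$, chosen so that $T\subset L$. Let $s\in\mathfrak z(\mathfrak l)$ be the sum of the central components of the classes $\mathcal O_i^L$.

**Theorem 4.3.** *On every main component we have $\mathfrak a=\mathfrak t\cap[\mathfrak l,\mathfrak l]$. The eigenvalues of the residue at the node are dense in $s+\mathfrak a$, up to $W$. The conjugacy class $\mathcal O$ of the general residue satisfies*
$$\dim\mathcal O=\dim M-p(\mathbf L)-\dim\mathfrak a .$$

*Proof.* The eigenvalues of $\mu$ depend only on the image in $Q$, so we may compute them on $M^L$. At an irreducible tuple, the annihilator in $\mathfrak l$ of the image of $d\mu$ is the centralizer of the tuple, which is $\mathfrak z(\mathfrak l)$. Thus $\mu:M^L\to s+[\mathfrak l,\mathfrak l]$ is smooth there. This proves the first two assertions.

Theorem 3.1 gives
$$d=\dim P_{C_1}+\dim P_R+\dim\mathfrak a .$$
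We compute both Pryms using Proposition 2.5(1). It applies because a general point of our family is general among the points with the same residue class at the node.

On $C_1$ the residue classes are $\mathcal O$ and $\mathcal O_{k+1},\dots,\mathcal O_n$. Hence
$$2\dim P_{C_1}=2d-\dim M+\dim\mathcal O .$$

On $R$ we may replace $x_\bullet$ by its projection, which is a general point of $M^L$. The monodromy of the eigenvalues then lies in $W_L$. So the local system $\mathbb V$ is the sum of a constant system and the corresponding system for $[L,L]$. The constant summand has no $H^1$ on $\mathbb P^1$. The $[L,L]$-Higgs field has regular semisimple residue at $\infty$, and therefore
$$2\dim P_R=-2\dim[L,L]+\dim M^L+\big(\dim[L,L]-\dim\mathfrak a\big)=p(\mathbf L)-\dim\mathfrak a .$$
The formula for $\dim\mathcal O$ follows. ∎

Let $W_M$ be the monodromy group of the eigenvalues of $\mu$ over a dense open subset of $M$, acting on $s+\mathfrak a$. Its invariant functions are the *center parameters*, in the terminology of [BDD].

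Let $N\subset N_G(L)$ be the stabilizer of all the classes $\mathcal O_i^L$. The group $\widetilde W=N_N(T)/T$ fixes $s$. It acts on $\mathfrak a$ through $W_L\rtimes\Gamma$, for a group $\Gamma$ of diagram automorphisms.

**Theorem 4.4.** *The following hold.*

1. *We have $W_M\subset W_L\rtimes\Gamma$.*
2. *Suppose that each $\overline{\mathcal O}_i$ is normal along $\mathcal O_i^L$; for example, that $\mathcal O_i^L\subset\mathcal O_i$. Then $W_M$ surjects onto $\Gamma$.*
3. *Suppose in addition that the $\mathcal O_i$ are nilpotent. Suppose also that there is no Levi datum $\mathbf L'$ for $(L,\mathcal O_\bullet^L)$ such that $L'$ is the centralizer in $L$ of a coroot and $p(\mathbf L')=p(\mathbf L)-1$. Then $W_M=W_L\rtimes\Gamma$.*

*Proof.* By Proposition 4.2, $Q$ is birational to the quotient of $M^L$ by $N$. Put $Z=M^L\times_{\mathfrak t/W_L}\mathfrak t$. Then $\widetilde W$ acts birationally on $Z/L$ with quotient $Q$, compatibly with the projection to $s+\mathfrak a$.

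So the monodromy group over $Q$ is the image of the stabilizer in $\widetilde W$ of a component of $Z$. The group $W_L$ permutes the components transitively, so this image surjects onto $\Gamma$. The monodromy over $M$ is a subgroup of the monodromy over $Q$. This proves (1).

For (2), the non-normal locus of $\overline M$ is closed, $G$-stable, and disjoint from the general closed orbit. It therefore lies in the zero set of a nonzero invariant function. Since $G$ is connected, it follows that $\mathbb C(Q)$ is algebraically closed in $\mathbb C(M)$. So the two monodromy groups agree.

For (3), we must show that $\overline Z=\overline{M^L}\times_{\mathfrak a/W_L}\mathfrak a$ is irreducible. It is finite and flat over $\overline{M^L}$. It is also cut out by $\dim\mathfrak a$ homogeneous equations in the irreducible cone $\overline{M^L}\times\mathfrak a$. By Grothendieck's connectedness theorem [SGA2, XIII, 2.1], it is connected in codimension one.

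Suppose that $\overline Z$ is reducible. Then two components meet over an $L$-stable divisor $Y\subset\overline{M^L}$. This divisor meets $M^L$, whose complement has codimension at least two.

Over irreducible tuples, $\overline Z$ is smooth over the normal variety $[\mathfrak l,\mathfrak l]\times_{\mathfrak a/W_L}\mathfrak a$. So $Y$ consists of reducible tuples. Let $\mathbf L'$ be its general datum. Then $p(\mathbf L')<p(\mathbf L)$ by Proposition 4.2, and Lemma 4.1 gives
$$2\ \ge\ \big(p(\mathbf L)-p(\mathbf L')\big)+\big(\dim Z(L')-\dim Z(L)\big)\ \ge\ 2 .$$
Hence $p(\mathbf L')=p(\mathbf L)-1$, the Levi subgroup $L'$ is maximal in $L$, and the projections of $Y$ are dense in $M^{L'}$.

The eigenvalues of $\mu$ along $Y$ are thus dense in the hyperplane $\mathfrak t\cap[\mathfrak l',\mathfrak l']$ of $\mathfrak a$. Since $\overline Z$ is ramified over $Y$, this is a root hyperplane. So $L'$ is the centralizer of a coroot, contrary to the hypothesis. ∎

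For a smooth $G$-variety $X$, the eigenvalues of the moment map of $T^*X$ fill a linear space, and their monodromy is the little Weyl group of $X$ [Kn]. Knop and Schalke [KS] construct a reductive group $G_X^\vee$ with this Cartan subalgebra and Weyl group, together with a homomorphism $G_X^\vee\to G^\vee$ with finite kernel.

**Corollary 4.5.** *Suppose that each $\mathcal O_i$ is a Richardson orbit for which $T^*(G/P_i)\to\overline{\mathcal O}_i$ is birational. Let $X=\prod_iG/P_i$. Then $\mathfrak a$ and $W_M$ are the Cartan subalgebra and Weyl group of $G_X^\vee$. In particular, the toric rank of the limit Hitchin fiber is the rank of $G_X^\vee$.*

*Proof.* The variety $M$ is dense and open in $T^*X$, and $\mu$ is the moment map. Apply Theorem 3.1. ∎

**Example 4.6** (Simple punctures in type E). Let $G$ be of type $E_6$, $E_7$ or $E_8$. Let every $\mathcal O_i$ be the minimal nilpotent orbit, of dimension $22$, $34$ or $58$ respectively.

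By [CSUW], the Lie algebras of types $A_1$, $A_2$, $D_4$ and $E$ are generated by $2$, $3$, $4$ and $5$ general minimal nilpotent elements. Consider the Levi data below, with all classes minimal.

| $k$ | $[L,L]$ | $p(\mathbf L)$ | $\dim Z_G([L,L])$ in $E_6,E_7,E_8$ | $W_M$ |
|---|---|---|---|---|
| $2$ | $A_1$ | $1$ | $35,\ 66,\ 133$ | $W(A_1)$ |
| $3$ | $A_2$ | $4$ | $16,\ 35,\ 78$ | $W(G_2)$ |
| $4$ | $D_4$ | $12$ | $2,\ 9,\ 28$ | $W(F_4)$ |
| $\ge5$ | $G$ | $\dim M-\dim G$ | $0$ | $W$ |

In every case $p(\mathbf L)+\dim G-\dim Z_G([L,L])=\dim M$. So $G\cdot M^L$ is dense in $M$, and these data are the maxima. For $k=3,4$, the normalizer of $L$ induces all diagram automorphisms, and they preserve the minimal orbit.

We check the hypothesis of Theorem 4.4(3). For $k=3,4$, a datum in the centralizer of a coroot has $p\le0$. For $k\ge5$, the difference $p(\mathbf L)-p(\mathbf L')$ is at least $12k-43$, $16k-67$ or $24k-115$, and so exceeds one.

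For $k=2$, the eigenvalue is proportional to $\sqrt{(x_1,x_2)}$. It changes sign when $x_1$ is rescaled once around the unit circle. This establishes the last column.

## 5. Nilpotent residues and weighted Dynkin diagrams

In this section we bound the rank of the gauge group in terms of the dual nilpotent orbits. The idea is to quantize $M$ and measure the image of the center of $U(\mathfrak g)$ using spherical functions.

Let $e_i\in\mathfrak g^\vee$ be nilpotent, with weighted Dynkin diagram $h_i$ and Barbasch–Vogan dual $\mathcal O_i$. Put $\gamma_i=h_i/2$ and $\nu=\rho+\sum_i(\gamma_i-\rho)$. Define $J$ by (1). We use two known results.

**(Q)** There is a finite equivariant cover $\widetilde{\mathcal O}_i\to\mathcal O_i$ and a $G$-equivariant filtered quantization $\mathcal Q_i$ of $\mathbb C[\widetilde{\mathcal O}_i]$, whose quantum comoment map $U(\mathfrak g)\to\mathcal Q_i$ has infinitesimal character $\gamma_i$ [LMM, Prop. 9.2.1].

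**(S)** Let $\gamma$ be real and dominant, and let $I(\gamma)$ be the maximal ideal with infinitesimal character $\gamma$. It is the annihilator of the simple module of highest weight $\gamma-\rho$, and $U(\mathfrak g)/I(\gamma)$ is the irreducible spherical Harish-Chandra module of the complex group $G$ (see [BV]). Its spherical function $\varphi_\gamma$ is killed by $I(\gamma)$, acting by holomorphic differential operators. For dominant $H\in\mathfrak t_{\mathbb R}$,
$$0<\varphi_\gamma(e^H)\le c\,(1+|H|)^{m}\,e^{2(\gamma-\rho)(H)} .$$
Put $\Delta(H)=\prod_{\alpha>0}\sinh\alpha(H)$. A central element $z$ with Harish-Chandra polynomial $f_z$ acts on bi-invariant functions by $\Delta^{-1}\circ f_z(\partial/2)\circ\Delta$ [He, Chs. II and IV].

**Theorem 5.1.** *We have $\dim\mathfrak a\ge|J|$.*

*Proof.* Let $\mathcal Q=\bigotimes_i\mathcal Q_i$. Let $\mathcal Z$ be the image in $\mathcal Q$ of the center of the diagonal copy of $U(\mathfrak g)$. We show that $|J|\le\dim\mathcal Z\le\dim\mathfrak a$.

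**The upper bound.** The algebra $\mathcal Z$ is central in $\mathcal Q^G$. So $\operatorname{gr}\mathcal Z$ lies in the Poisson center of $\mathbb C[\prod_i\widetilde{\mathcal O}_i]^G$, which is a finite extension of $\mathbb C[Q]$.

The restriction map $\mathbb C[Q]\to\mathbb C[M^L]^L$ is Poisson. Indeed, the gradient of an invariant function at a point of $\mathfrak l^k$ is fixed by $Z(L)^\circ$, and so lies in $\mathfrak l^k$. By Proposition 4.2, this map is generically finite.

The general symplectic leaves of $M^L/L$ are reduced spaces at regular semisimple values, and so have codimension $\dim\mathfrak a$. The Poisson center therefore has transcendence degree at most $\dim\mathfrak a$. Hence the part of $\operatorname{gr}\mathcal Z$ of degree at most $t$ has dimension $O(t^{\dim\mathfrak a})$. This gives $\dim\mathcal Z\le\dim\mathfrak a$.

**The lower bound.** Let $z$ be a central element that maps to zero in $\mathcal Q$. It suffices to show that $f_z$ vanishes on $\nu+\operatorname{span}(J)$.

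Let $V_i$ be the simple module of highest weight $\gamma_i-\rho$. The kernel of $U(\mathfrak g)\to\mathcal Q_i$ lies in $I(\gamma_i)=\operatorname{Ann}V_i$. So $z$ kills $\bigotimes_iV_i$.

Let $\mathfrak l_J\oplus\mathfrak u_J$ be the standard parabolic subalgebra attached to $J$. On $\bigotimes_iV_i^{\mathfrak u_J}$, the element $z$ acts as the central element of $U([\mathfrak l_J,\mathfrak l_J])$ whose polynomial is the restriction of $f_z$ to $\nu+\operatorname{span}(J)$. Each $V_i^{\mathfrak u_J}$ is simple with real dominant parameter. For $[\mathfrak l_J,\mathfrak l_J]$, the weight $\nu$ is replaced by $-\sum_{\alpha\in J}c_\alpha\alpha$. We are thus reduced to the following statement.

**Claim.** *Let $\gamma_1,\dots,\gamma_k$ be real and dominant, and suppose that $\nu$ is a strictly negative combination of all the simple roots. If $z$ is central and kills $\bigotimes_iV_i$, then $z=0$.*

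The element $z$ maps to zero in $\bigotimes_iU(\mathfrak g)/I(\gamma_i)$. By the Leibniz rule, it kills $\prod_i\varphi_{\gamma_i}$. Hence $f_z(\partial/2)\Phi=0$, where
$$\Phi(H)=\Delta(H)\prod_i\varphi_{\gamma_i}(e^H).$$
The function $\Phi$ is nonzero and $W$-anti-invariant. On the dominant chamber it is bounded by a polynomial times $e^{2\nu(H)}$, so it decays exponentially. Its Fourier transform is therefore nonzero on an open set, and $f_z$ must vanish there. So $f_z=0$, which proves the claim. ∎

We end by combining Theorems 4.4 and 5.1 to exhibit a phenomenon that does not occur in type A.

**Example 5.2** (Center parameters that are not free). First take $G$ of type $E_6$, with the two orbits $A_2$ and $A_2+A_1$. Their dimensions are $42$ and $46$. They are dual to $E_6(a_3)$ and $D_5(a_1)$, whose diagrams in Bourbaki order are $(2,0,0,2,0,2)$ and $(1,2,1,0,1,1)$. We find
$$2\nu=-(\alpha_1+2\alpha_2+3\alpha_3+4\alpha_4+3\alpha_5+\alpha_6).$$
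By Theorems 5.1 and 4.3, a general pair is irreducible in $\mathfrak e_6$, and its sum is a general element of $\mathfrak e_6$.

Now take the orbits with the same names in $E_7$, of dimensions $66$ and $76$. The $E_6$-datum has $p=88-78=10$. A general element of $\mathfrak e_6$ acts invertibly on the two $27$-dimensional summands of $\mathfrak e_7$. So the stabilizer in $E_7$ of a general $E_6$-pair is one-dimensional, and $\dim Q\le142-132=10$. The $E_6$-datum is therefore the maximum of $p$.

The element $-1\in W(E_7)$ induces the diagram automorphism of $E_6$, which preserves all nilpotent orbits. So $\Gamma=\mathbb Z/2$. The centralizer of a coroot in $E_6$ has type $A_5$, and its data have $p\le18+22-35=5$. Theorem 4.4 gives
$$W_M=W(E_6)\times\{\pm1\}.$$
All reflections in this group lie in $W(E_6)$. Hence the ring $\mathbb C[\mathfrak a]^{W_M}$ of center parameters at this node is not a polynomial ring.

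## References

[AS] P. Argyres, N. Seiberg, *S-duality in N=2 supersymmetric gauge theories*, JHEP 12 (2007).

[BDD] A. Balasubramanian, J. Distler, R. Donagi, *Families of Hitchin systems and N=2 theories*, arXiv:2008.01020.

[BDDP] A. Balasubramanian, J. Distler, R. Donagi, C. Perez-Pardavila, *Families of Hitchin systems in type-D*, arXiv:2510.27199.

[BK] Y. Benoist, T. Kobayashi, *Tempered homogeneous spaces III*, J. Lie Theory 31 (2021).

[Bo] F. Bottacin, *Symplectic geometry on moduli spaces of stable pairs*, Ann. Sci. ÉNS 28 (1995).

[BV] D. Barbasch, D. Vogan, *Unipotent representations of complex semisimple groups*, Ann. of Math. 121 (1985).

[CB] W. Crawley-Boevey, *Decomposition of Marsden–Weinstein reductions for representations of quivers*, Compositio Math. 130 (2002).

[CD] O. Chacaltana, J. Distler, *Tinkertoys for Gaiotto duality*, JHEP 11 (2010).

[CDT] O. Chacaltana, J. Distler, A. Trimm, *Tinkertoys for the twisted D-series*, arXiv:1309.2299.

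[CG] N. Chriss, V. Ginzburg, *Representation theory and complex geometry*, Birkhäuser, 1997.

[CSUW] A. Cohen, A. Steinbach, R. Ushirobira, D. Wales, *Lie algebras generated by extremal elements*, J. Algebra 236 (2001).

[DF] R. Donagi, A. Fernandez Herrero, *The meromorphic Hitchin fibration over stable pointed curves: moduli spaces*, arXiv preprint, 2024.

[DG] R. Donagi, D. Gaitsgory, *The gerbe of Higgs bundles*, Transform. Groups 7 (2002).

[Fa] G. Faltings, *Stable G-bundles and projective connections*, J. Algebraic Geom. 2 (1993).

[Ga] D. Gaiotto, *N=2 dualities*, JHEP 08 (2012).

[Gi] V. Ginzburg, *The global nilpotent variety is Lagrangian*, Duke Math. J. 109 (2001).

[GR] D. Gaiotto, S. Razamat, *Exceptional indices*, JHEP 05 (2012).

[He] S. Helgason, *Groups and geometric analysis*, Academic Press, 1984.

[Hi] N. Hitchin, *Stable bundles and integrable systems*, Duke Math. J. 54 (1987).

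[HM] J. Horn, M. Möller, *Compactifying the rank two Hitchin system via spectral data on semistable curves*, arXiv:2201.08104.

[Kn] F. Knop, *Weylgruppe und Momentabbildung*, Invent. Math. 99 (1990).

[KS] F. Knop, B. Schalke, *The dual group of a spherical variety*, arXiv:1702.08264.

[LMM] I. Losev, L. Mason-Brown, D. Matvieievskyi, *Unipotent ideals and Harish-Chandra bimodules*, arXiv:2108.03453.

[Lo] I. Losev, *Combinatorial invariants of algebraic Hamiltonian actions*, arXiv:math/0701823.

[LR] D. Luna, R. Richardson, *A generalization of the Chevalley restriction theorem*, Duke Math. J. 46 (1979).

[Lu] G. Lusztig, *Intersection cohomology complexes on a reductive group*, Invent. Math. 75 (1984).

[Ma] E. Markman, *Spectral curves and integrable systems*, Compositio Math. 93 (1994).

[Ng] B. C. Ngô, *Le lemme fondamental pour les algèbres de Lie*, Publ. Math. IHÉS 111 (2010).

[Ri] R. Richardson, *Conjugacy classes of n-tuples in Lie algebras and algebraic groups*, Duke Math. J. 57 (1988).

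[SGA2] A. Grothendieck, *Cohomologie locale des faisceaux cohérents et théorèmes de Lefschetz locaux et globaux*, North-Holland, 1968.

[SV] Y. Sakellaridis, A. Venkatesh, *Periods and harmonic analysis on spherical varieties*, Astérisque 396 (2017).

[Ve] A. Venkatesh, *The Burger–Sarnak method and operations on the unitary dual of GL(n)*, Represent. Theory 9 (2005).
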